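\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{propC}{Proposition C}
\newtheorem{lemma}{Lemma}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Homomorphisms from $\Aut(F_n)$]{Homomorphisms from $\Aut(F_n)$
via a single commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 20F65, 20F28}
\keywords{automorphism groups of free groups, Nielsen moves, rigidity}

\begin{abstract}
Let $n\ge 3$. Every Nielsen move is a product of two conjugates of a double
transposition in the symmetric group $S_{n+1}\subset\Aut(F_n)$.

This gives a short proof, the same in all ranks, of the theorem of Bridson and
Vogtmann that every quotient of $\Aut(F_n)$ with more than two elements
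contains $S_{n+1}$. We also prove their theorem on maps to $\Aut(F_m)$,
$\Out(F_m)$ and $\GL(m,\Z)$ for $m<n$, without the representation theory of
symmetric groups.
\end{abstract}

\maketitle

\section{Introduction}

One way in which $\Aut(F_n)$ resembles $\GL(n,\Z)$ is that it has almost no
homomorphisms to groups of the same kind and smaller rank. Write
$\det\colon\Aut(F_n)\to\{\pm1\}$ for the determinant of the action on the
abelianization of $F_n$, and $\Aut^+(F_n)$ for its kernel. The purpose of this
note is to give simpler proofs of the following two theorems of Bridson and
Vogtmann \cite{BV03}.

\begin{thmA}
Let $n\ge3$, let $m<n$, and let $G$ be one of $\Aut(F_m)$, $\Out(F_m)$ and
$\GL(m,\Z)$. Then each homomorphism $\Aut(F_n)\to G$ factors through $\det$,
so its image has at most two elements.
\end{thmA}

\begin{thmB}
Let $n\ge3$ and let $G$ be a group with no subgroup isomorphic to $S_{n+1}$.
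Then each homomorphism $\Aut(F_n)\to G$ factors through $\det$, so its image
has at most two elements.
\end{thmB}

The proof of Theorem B in \cite{BV03} examines the possible intersections of
the kernel with subgroups $S_n\subset S_{n+1}\subset\Aut(F_n)$. It relies on
the list of normal subgroups of the symmetric groups. There are separate
calculations for the alternating group, for the Klein four-group when $n=4$,
and for the Klein four-group when $n=3$, each using the Steinberg relation
$[\lambda_{ij},\lambda_{jk}]=\lambda_{ik}$. The later variants for
$\Aut^+(F_n)$ in \cite[Section 3]{BV11} and \cite[Section 2]{BKP} also combine
this relation with an analysis of cases. We replace all three calculations by
one commutator.

\begin{propC}
If $n\ge3$, then every Nielsen move is a product of two conjugates of the
automorphism $\sigma$ given by a double transposition in $S_{n+1}$.
\end{propC}

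Theorem B follows in a few lines, because a non-injective homomorphism from
$S_{n+1}$ must kill a double transposition. We need neither the Steinberg
relation nor the simplicity of the alternating groups, and no rank is
exceptional.

Both ingredients of Proposition C have their origin in \cite{BV03}. For $n=3$,
identity \eqref{key} below is, up to a change of indices, the relation with
which Bridson and Vogtmann begin their treatment of that rank. In a later
section, for another purpose, they note the case $I=\{2,\dots,n\}$ of our
Lemma \ref{moves}. What we add is that the identity holds in every rank and
that, together with the lemma, it does all the work. Commutators with Nielsen
moves are also used by Shen \cite{Shen} to study the normal closures of more
general finite subgroups.

In \cite{BV03}, Theorem A is deduced from Theorem B by quoting from the
representation theory of symmetric groups the fact that $S_{n+1}$ does not
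embed in $\GL(n-1,\Z)$. In Section 4 we avoid this by diagonalizing two
families of commuting involutions. The outline, and the use of the inversions
to make a Nielsen move have order at most $2$, come from
\cite[Sections 2 and 3]{BV11}. The eigenspace count appears in Kielak's paper
\cite[Section 3]{Kielak}. The count of diagonal matrices appears in Varghese's
paper \cite{Var}, which proves our Lemma \ref{linear} in the stronger form in
which the domain is $\Aut^+(F_n)$. The arguments of \cite{BV11} and \cite{Var}
use induction on $n$ with special cases $n=3,4$, the identification of a
quotient with $\mathrm{SL}(n,\Z/2)$, and the simplicity of that group. None of
these steps is needed here.

Beyond elementary linear algebra we quote just two classical facts, both of
which are used in \cite{BV03} as well. Theorem B requires only the first.
\begin{enumerate}
\item[(N)] $\Aut^+(F_n)$ is generated by the automorphisms $\lambda_{ij}$ and
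$\rho_{ij}$ defined in Section 2 (Nielsen \cite{Nielsen}; see also
\cite{Gersten}).
\item[(BT)] The natural maps from $\Aut(F_m)$ and $\Out(F_m)$ to $\GL(m,\Z)$
have torsion-free kernels (Baumslag and Taylor \cite{BT}).
\end{enumerate}

\section{Some Nielsen moves in $\Aut(F_n)$}

From now on $n\ge3$, and $a_1,\dots,a_n$ is a basis of $F_n$. Automorphisms and
permutations are composed as functions. For $i\ne j$ define
$$
\lambda_{ij}\colon a_i\mapsto a_ja_i,\qquad
\rho_{ij}\colon a_i\mapsto a_ia_j,\qquad
\e_i\colon a_i\mapsto a_i^{-1},
$$
where in each case the basis elements other than $a_i$ are fixed.

By a \emph{Nielsen move} we mean an automorphism that, for \emph{some} basis
$b_1,\dots,b_n$, sends $b_2$ to $b_1b_2$ and fixes the other $b_k$. Any ordered
basis is carried to any other by an automorphism, so the Nielsen moves form one
conjugacy class. This class contains every $\lambda_{ij}$. It also contains
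every $\rho_{ij}$, as one sees in the basis $a_1^{-1},\dots,a_n^{-1}$. By (N),
therefore, \emph{a homomorphism that kills a Nielsen move factors through}
$\det$.

The moves $\lambda_{21},\dots,\lambda_{n1}$ commute. For
$I\subseteq\{2,\dots,n\}$ put $\lambda_I=\prod_{i\in I}\lambda_{i1}$. This
automorphism sends $a_i$ to $a_1a_i$ if $i\in I$, and fixes $a_i$ otherwise.

\begin{lemma}\label{moves}
If $I$ is non-empty, then $\lambda_I$ is a Nielsen move.
\end{lemma}

\begin{proof}
Choose $i\in I$, and form a new basis by replacing $a_j$ with $a_i^{-1}a_j$ for
each $j\in I\smallsetminus\{i\}$. Then $\lambda_I$ sends $a_i$ to $a_1a_i$ and
fixes the rest of the new basis.
\end{proof}

\section{Maps to groups without copies of $S_{n+1}$}

Let $S_{n+1}$ be the group of permutations of $\{0,1,\dots,n\}$, and put
$a_0=1$. For $\pi\in S_{n+1}$ define an endomorphism of $F_n$ by
$$
\theta(\pi)\colon a_i\mapsto a_{\pi(i)}a_{\pi(0)}^{-1}.
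$$
It sends $a_ia_j^{-1}$ to $a_{\pi(i)}a_{\pi(j)}^{-1}$ for all $0\le i,j\le n$.
Hence $\theta(\pi)\theta(\pi')=\theta(\pi\pi')$, and $\theta$ is a homomorphism
$S_{n+1}\to\Aut(F_n)$. (Its image is the symmetric group used in \cite{BV03}.)

Let $\sigma=\theta\big((0\,1)(2\,3)\big)$. Explicitly,
$$
\sigma\colon\quad a_1\mapsto a_1^{-1},\quad a_2\mapsto a_3a_1^{-1},\quad
a_3\mapsto a_2a_1^{-1},\quad a_k\mapsto a_ka_1^{-1}\ \ (k\ge4).
$$
We have $\sigma^2=1$, and $\det\sigma=1$ because $(0\,1)$ and $(2\,3)$ are
conjugate.

\begin{propC}
Every Nielsen move is a product of two conjugates of $\sigma$. In particular, a
homomorphism that kills $\sigma$ factors through $\det$.
\end{propC}

\begin{proof}
If $k\ne3$, then the word $\sigma(a_k)$ does not involve $a_2$, so it is fixed
by $\lambda_{21}$ and hence $\sigma\lambda_{21}\sigma$ fixes $a_k$. For the
remaining generator,
$$
a_3\ \overset{\sigma}{\longmapsto}\ a_2a_1^{-1}
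\ \overset{\lambda_{21}}{\longmapsto}\ a_1a_2a_1^{-1}
\ \overset{\sigma}{\longmapsto}\ a_1^{-1}a_3 .
$$
Thus
\begin{equation}\label{key}
\sigma\lambda_{21}\sigma=\lambda_{31}^{-1},
\end{equation}
and so $(\lambda_{21}\sigma\lambda_{21}^{-1})\,\sigma=\lambda_{21}\lambda_{31}$.
This is a Nielsen move by Lemma \ref{moves}, and every other Nielsen move is
conjugate to it.
\end{proof}

\begin{thmB}
If $G$ has no subgroup isomorphic to $S_{n+1}$, then each homomorphism
$\phi\colon\Aut(F_n)\to G$ factors through $\det$.
\end{thmB}

\begin{proof}
By hypothesis the kernel of $f=\phi\circ\theta$ contains some $\pi\ne1$, say
with $\pi(i)=j\ne i$. Choose $k\notin\{i,j\}$. The transpositions $(i\ k)$ and
$\pi\,(i\ k)\,\pi^{-1}=(j\ \pi(k))$ are distinct and have the same image under
$f$. Conjugating this pair in $S_{n+1}$, we obtain $f(0\,1)=f(2\,3)$ or
$f(0\,1)=f(1\,2)$. The second equation implies the first, since conjugation by
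$(0\,1\,2\,3)$ turns it into $f(1\,2)=f(2\,3)$. Therefore $\phi(\sigma)=1$, and
Proposition C applies.
\end{proof}

\section{Maps to groups of smaller rank}

Recall that commuting rational matrices whose squares are the identity can be
simultaneously diagonalized over $\Q$, with diagonal entries $\pm1$.

\begin{lemma}\label{linear}
If $1\le m<n$, then each homomorphism $\psi\colon\Aut(F_n)\to\GL(m,\Q)$ factors
through $\det$.
\end{lemma}

\begin{proof}
First diagonalize the $\psi(\e_i)$. This gives $\Q^m=\bigoplus_J V_J$, where
$J$ runs over the subsets of $\{1,\dots,n\}$ and $V_J$ is the space on which
$\e_i$ acts as $-1$ for $i\in J$ and as $1$ for $i\notin J$. A permutation
$\pi$ of the basis of $F_n$ conjugates $\e_i$ to $\e_{\pi(i)}$, so it carries
$V_J$ onto $V_{\pi(J)}$. If $0<|J|<n$, then there are at least $n$ sets of the
form $\pi(J)$, and since $n>m$ this forces $V_J=0$. Hence
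$\psi(\e_1)=\dots=\psi(\e_n)$. But $\e_3$ commutes with each of $\lambda_{21}$
and $\lambda_{21}^{-1}$, whereas $\e_1$ conjugates one to the other. So
$\psi(\lambda_{21})^2=1$.

By Lemma \ref{moves}, the commuting matrices $\psi(\lambda_I)$ with
$I\ne\emptyset$ are all conjugate to $\psi(\lambda_{21})$. They therefore
square to the identity, and they have a common determinant $d$. Taking
$I=\{2,3\}$ gives $d=d^2$, so $d=1$. Now diagonalize these matrices. There are
$2^{n-1}$ subsets $I\subseteq\{2,\dots,n\}$, counting the empty one, and only
$2^{m-1}$ diagonal matrices with diagonal entries $\pm1$ and determinant $1$.
Thus two different subsets give the same matrix. If $I$ is their symmetric
difference, then $\psi$ kills the Nielsen move $\lambda_I$.
\end{proof}

\begin{thmA}
If $m<n$ and $G$ is $\Aut(F_m)$, $\Out(F_m)$ or $\GL(m,\Z)$, then each
homomorphism $\phi\colon\Aut(F_n)\to G$ factors through $\det$.
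\end{thmA}

\begin{proof}
We may assume that $m\ge1$. Let $p\colon G\to\GL(m,\Z)\subset\GL(m,\Q)$ be the
natural map. Since $\det\sigma=1$, Lemma \ref{linear} applied to $p\circ\phi$
shows that $\phi(\sigma)\in\ker p$. This kernel is torsion-free, by (BT) for
the first two groups and trivially for the third. As $\sigma^2=1$, we get
$\phi(\sigma)=1$, and Proposition C completes the proof.
\end{proof}

\end{document}
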